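# The Dagum family of correlation functions in a fixed dimension

Claude

*Autonomous unpublished manuscript*

The Dagum function
$$\rho(\beta,\gamma)(x)=1-\left(\frac{x^\beta}{1+x^\beta}\right)^\gamma,\qquad x\ge0,\quad \beta,\gamma>0,$$
defines an isotropic correlation function on $\mathbb R^d$ when $\rho(\beta,\gamma)(\|\mathbf x\|^2)$ is positive definite. For every $d$, we show that this happens if and only if $\beta\gamma\le b_d(\beta)$. The threshold equals $1$ for $\beta\le1$, and for $\beta>1$ it is determined by the first appearance of a zero in an explicit family of functions. We find its sharp asymptotics as $\beta\to1$, $\beta\to\infty$ and $d\to\infty$. The bound $\beta\le2$, which complete monotonicity requires, can be exceeded in every finite dimension, and $\beta$ is unrestricted exactly when $d\le3$. The boundary of the permissible range consists of finitely many analytic arcs if and only if $d\ne2,3$.

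## 1. Introduction

An isotropic correlation model must be positive definite on the space $\mathbb R^d$ where it is used. By Schoenberg's theorem ([9]), $f(\|\mathbf x\|^2)$ has this property for all $d$ exactly when $f$ is completely monotonic. Spatial data, however, usually live in dimension at most three. For the Matérn and generalized Cauchy classes (see [4]) the distinction is immaterial, because their parameter ranges do not depend on $d$. We shall see that it matters for the Dagum class
$$\rho(\beta,\gamma)(x)=1-\left(\frac{x^\beta}{1+x^\beta}\right)^\gamma,\qquad x\ge0. \tag{1.1}$$

Porcu, Mateu, Zini and Pini [7] used a Pólya-type criterion from [3] to show that $\rho(\beta,\gamma)(\|\mathbf x\|^2)$ is positive definite on $\mathbb R^3$ if
$$2\beta<\frac{7-\gamma}{1+5\gamma}. \tag{1.2}$$
Berg, Mateu and Porcu ([1], Theorem 9) treated all dimensions at once. They proved that complete monotonicity of (1.1) requires $\beta\gamma\le1$ and $\beta\le2$, holds when $\beta\gamma\le1$ and $\beta\le1$, and fails when $\beta\gamma=1<\beta$. They also gave a sufficient condition for $1<\beta<\beta_*\approx1.74$, and left the full range open. Wang's criteria for Mittag-Leffler functions ([10]) imply complete monotonicity for $1<\beta<2$ and $\beta\gamma\le(2-\beta)/3$. Faouzi, Porcu, Kondrashuk and Malyarenko [2] obtained Mellin–Barnes and series representations of the spectral density for $\beta<1$, in our notation.

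We study the whole permissible range in each dimension; the result is Theorem 9. The range is $\beta\gamma\le b_d(\beta)$, where $b_d$ is continuous and is positive precisely for $\beta<\beta_d$. We have $\beta_d=\infty$ for $d\le3$, whereas $\beta_d$ is finite for $d\ge4$ and $d(\beta_d-2)\to8.86\ldots$. While (1.2) forces $\beta<7/2$, the condition
$$(4\beta+4)^{2\beta\gamma}\le\pi/2$$
is sufficient on $\mathbb R^3$ for every $\beta$, and the constant $\pi/2$ is best possible. The completely monotonic range is the limit of these ranges as $d\to\infty$, and the rate of convergence is exactly $1/d$. In dimensions two and three, $b_d$ has infinitely many corners, so no finite list of analytic formulas describes it.

Section 2 fixes notation and recalls some classical formulas. Section 3 introduces an auxiliary family whose sign decides positive definiteness, and constructs the threshold. Section 4 deals with extreme values of $\beta$, and Section 5 with high dimensions. Section 6 states the main theorem, and Section 7 contains some comparisons.

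## 2. Families of radial positive definite functions

Let $\mathcal C_d$ be the set of continuous $f:[0,\infty[\,\to\mathbb R$ such that $f(\|\mathbf x\|^2)$ is positive definite on $\mathbb R^d$. By [9], $\mathcal C_\infty=\bigcap_d\mathcal C_d$ consists of the continuous functions that are completely monotonic on $]0,\infty[$. Throughout,
$$b=\beta\gamma,\qquad\nu=d/2.$$
The variable $V$ has the gamma distribution with shape $\nu$ and mean $1$, so that
$$m_d(s):=\mathsf EV^s=\frac{\Gamma(\nu+s)}{\nu^s\Gamma(\nu)}.$$
For $d=\infty$ we set $V=1$ and $m_\infty=1$. The letter $K$ denotes a constant that may change from line to line. We put $\psi=\Gamma'/\Gamma$ and
$$\operatorname{Si}(x)=\int_0^x\frac{\sin z}{z}\,dz,\qquad\operatorname{Cin}(x)=\int_0^x\frac{1-\cos z}{z}\,dz.$$

The Mellin transform of $g$ is $\int_0^\infty t^{s-1}g(t)\,dt$. It turns the convolution $\int_0^\infty f(t/y)g(y)\,dy/y$ into a product. For $\Re s>-p$, the quotients
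$$\frac{\Gamma(p+s)}{\Gamma(q+s)}\quad(p<q),\qquad\frac{\Gamma(1+s/p)}{\Gamma(1+s/q)}\quad(0<p<q) \tag{2.1}$$
are Mellin transforms of non-negative functions. The first is a beta integral. The second is $\mathsf EZ^{-s/q}$ for a standard positive stable variable $Z$ of index $p/q$.

We need two formulas for Bessel functions (see [11]). Weber's integral
$$\int_0^\infty z^\mu J_\nu(z)\,dz=2^\mu\frac{\Gamma((\nu+1+\mu)/2)}{\Gamma((\nu+1-\mu)/2)},\qquad-\nu-1<\Re\mu<\tfrac12, \tag{2.2}$$
converges absolutely when $\Re\mu<-1/2$. For $\Re z>0$, the Hankel function satisfies
$$\sqrt{\frac{\pi z}2}H^{(1)}_\nu(z)=\frac{e^{i(z-\nu\pi/2-\pi/4)}}{\Gamma(\nu+\frac12)}\int_0^\infty e^{-u}u^{\nu-1/2}\Big(1+\frac{iu}{2z}\Big)^{\nu-1/2}du. \tag{2.3}$$

## 3. The auxiliary family $S$

In this section $d\in\{1,2,\ldots,\infty\}$, with the convention that $\beta<2$ if $d=\infty$. Define
$$M(s)=m_d(s)\,\frac{\Gamma(1+s/\beta)\,\Gamma((b-s)/\beta)}{\beta\,\Gamma(1+b/\beta)\,\Gamma(1-s)} \tag{3.1}$$
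and, for $t>0$,
$$S(t)=S_d(t;\beta,b)=\frac1{2\pi i}\int_{\Re s=\sigma}M(s)t^{-s}\,ds,\qquad-\min(\nu,\beta)<\sigma<b. \tag{3.2}$$
This is a form of the Mellin–Barnes integral for the spectral density (cf. [2]). It makes sense for all $b>-\min(\nu,\beta)$, but we take $b\ge0$ unless stated otherwise.

By Stirling's formula, $M$ decays exponentially on vertical lines, locally uniformly in $\Re s$, $\beta$ and $b$. Hence $S$ is real analytic in $(t,\beta,b)$ and has Mellin transform $M$. For $\beta<2$ the decay is also uniform in large $d$, because $|m_d(s)|\le m_d(\Re s)\to1$. In that case $S_d\to S_\infty$ locally uniformly.

**Lemma 1.** *For $b>0$, we have $\rho(\beta,\gamma)\in\mathcal C_d$ if and only if $S\ge0$.*

**Proof.** Write $\rho=\rho(\beta,\gamma)$, so that $-\rho'(x)=bx^{b-1}(1+x^\beta)^{-1-\gamma}$. By the beta integral, the Mellin transform of $x\mapsto\mathsf E\rho(xV)$ is $b\Gamma(s)M(-s)$ for $0<\Re s<\min(\nu,\beta)$. Therefore
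$$\mathsf E\rho(xV)=b\int_0^\infty e^{-xt}S(t)\,\frac{dt}t. \tag{3.3}$$
For $d=\infty$, the lemma follows from Bernstein's theorem.

For finite $d$, let $\mu$ be the rotation-invariant finite signed measure on $\mathbb R^d$ whose image under $\boldsymbol\xi\mapsto\|\boldsymbol\xi\|^2/(2d)$ is $bS(t)\,dt/t$. Write its Fourier transform as $\varphi(\|\mathbf x\|^2)$. Averaging over a centred Gaussian vector with covariance $(x/d)I$ shows that $\mathsf E\varphi(xV)$ is also given by (3.3). Uniqueness of Laplace transforms gives $\varphi=\rho$, and Bochner's theorem completes the proof. $\square$

In the next lemma, a neighbourhood of $d=\infty$ contains all large $d$.

**Lemma 2.** *Each triple $(d,\beta,b)$ has a neighbourhood on which $S(t)>0$ for all $t\le t_0$, with a common $t_0>0$. If $b<1$, the same holds for all $t\ge T$, with a common $T$. Consequently, the set of triples with $b<1$ and $S>0$ on $]0,\infty[$ is open.*

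**Proof.** Moving the line of integration past $s=b$ shows that $t^bS(t)\to m_d(b)/\Gamma(1-b)$ as $t\to\infty$, locally uniformly in the parameters. The limit is positive for $b<1$.

For small $t$ we move the line to the left. If $\nu\ne\beta$, the first pole is simple and has a positive residue. Near a triple with $\nu=\beta$, write $M(s)=G(s)/((s+\nu)(s+\beta))$, where $G$ is holomorphic near $-\nu$ and positive at real points there. The two poles contribute a divided difference of $G(s)t^{-s}$. It equals $t^{-\zeta}(G'(\zeta)+G(\zeta)\log(1/t))$ for some $\zeta$ between $-\nu$ and $-\beta$. The remaining integral is $O(t^{\nu+1/4})$. $\square$

The next lemma uses beta and stable factors, as is customary for moments of gamma type (cf. [10]).

**Lemma 3.** *Suppose that $S_d(\cdot\,;\beta,b)\ge0$. If $d'\le d$, $\beta'\le\beta$ and $0\le b'\le b$, with at least one strict inequality, then $S_{d'}(\cdot\,;\beta',b')>0$.*

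**Proof.** Change one parameter at a time. Up to a positive constant, $M$ is multiplied by one of
$$\frac{m_{d'}(s)}{m_d(s)},\qquad\frac{\Gamma((b'-s)/\beta)}{\Gamma((b-s)/\beta)},\qquad\frac{\Gamma(1+s/\beta')\,\Gamma(1+(b-s)/\beta')}{\Gamma(1+s/\beta)\,\Gamma(1+(b-s)/\beta)}.$$
By (2.1), each is the Mellin transform of a non-negative, non-zero function when $\Re s<0$ is close to $0$. The convolution of $S$ with such a function is strictly positive, since the zeros of $S$ are isolated. $\square$

For finite $d$, consider the Matérn function
$$\mathcal M(z)=\mathsf Ee^{-z/V}=\frac1{2\pi i}\int_{\Re s=1/2}\Gamma(s)m_d(s)z^{-s}\,ds.$$
The integral continues it holomorphically to $|\arg z|<\pi$. The following is an analogue of formulas (4.5)–(4.7) in [1].

**Lemma 4.** *Let $d<\infty$, $2\le\beta<3$ and $\theta=\pi-\pi/\beta$. Then*
$$S_d(t;\beta,0)=\frac2\beta\big(1-\Re\mathcal M(te^{i\theta})\big)+\int_0^\infty(1-\mathcal M(tx))w(x)\,dx, \tag{3.4}$$
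*where*
$$w(x)=\frac{\sin\pi\beta}\pi\,\frac{x^{\beta-1}}{1+2x^\beta\cos\pi\beta+x^{2\beta}}\ge0.$$

**Proof.** For $|\Re p|<1$ and $0<\vartheta<\pi$, Euler's integral $\int_0^\infty y^p(1+2y\cos\vartheta+y^2)^{-1}dy$ equals $\pi\sin(p\vartheta)/(\sin p\pi\sin\vartheta)$. With $\vartheta=\pi(\beta-2)$ it yields
$$\frac2\beta\cos s\theta+\int_0^\infty x^{-s}w(x)\,dx=\frac{\sin\pi s}{\beta\sin(\pi s/\beta)},\qquad|\Re s|<\beta, \tag{3.5}$$
which is also evident for $\beta=2$. When $b=0$, $M(s)$ is $-\Gamma(s)m_d(s)$ times the right-hand side. Move the line in (3.2) to $\Re s=1/2$. The pole at $0$ contributes $1$, which equals $2/\beta+\int w$ by (3.5), and (3.4) follows. $\square$

**Definition 1.** *With $\sup\emptyset=0$, put*
$$b_d(\beta)=\sup\{b\ge0:S_d(\cdot\,;\beta,b)\ge0\},\qquad\beta_d=\sup\{\beta:S_d(\cdot\,;\beta,0)\ge0\}.$$

**Theorem 1.** *We have $\rho(\beta,\gamma)\in\mathcal C_d$ if and only if $\beta\gamma\le b_d(\beta)$. Moreover:*

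(i) *$b_d$ is continuous, equals $1$ on $]0,1]$, is positive and strictly decreasing on $[1,\beta_d[$, and vanishes for $\beta\ge\beta_d$;*

(ii) *for $1<\beta<\beta_d$, the number $b_d(\beta)$ is the smallest $b\ge0$ for which $S$ has a zero, and the only one for which $S$ is non-negative and has a zero;*

(iii) *$\beta_\infty=2$, while for finite $d$ we have $\beta_d>2$ and $b_{d+1}<b_d$ on $]1,\beta_d[$; also $\beta_{d+1}<\beta_d$ whenever $\beta_{d+1}<\infty$.*

**Proof.** The condition $S\ge0$ is closed, so the first assertion follows from Lemmas 1 and 3. Since $S_\infty(t;1,1)=te^{-t}$, Lemma 3 gives $b_d\ge1$ on $]0,1]$.

Suppose that $\rho(\beta,\gamma)(r^2)$ is a characteristic function on $\mathbb R$. If $b>1$, it equals $1+o(r^2)$, so the second moment vanishes. If $b=1<\beta$, it equals $1-r^2+o(r^4)$, so the fourth moment vanishes. Both are impossible. Thus $b_d=1$ on $]0,1]$ and $b_d<1$ elsewhere.

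By Lemma 4, $S_d(t;2,0)=\mathsf E(1-\cos(t/V))>0$ for finite $d$, so $\beta_d>2$ by Lemma 2. Using Lemma 3 and letting $d\to\infty$ gives $S_\infty(\cdot\,;\beta,0)\ge0$ for all $\beta<2$, that is, $\beta_\infty=2$.

Let $1<\beta<\beta_d$. By Lemma 3, $S>0$ for $b=0$, so $b_d(\beta)>0$ by Lemma 2. Likewise $S>0$ for all $b<b_d(\beta)$. By Lemma 2, $S$ must have a zero at $b=b_d(\beta)$. This proves (ii). In the same way, if $d$ and $\beta_d$ are finite, then $S_d(\cdot\,;\beta_d,0)$ is non-negative and has a zero. Lemma 3 then gives $b_d=0$ on $[\beta_d,\infty[$.

The function $b_d$ is upper semicontinuous because $S\ge0$ is a closed condition, and lower semicontinuous by Lemmas 2 and 3. Finally, if we lower $d$ or $\beta$ in a triple with $S\ge0$ and $b<1$, we enter the open set of Lemma 2. This gives all the strict inequalities. $\square$

We say that $b$ is *critical* if $b=b_d(\beta)$. For critical $b$ and $1<\beta\le\beta_d$, Lemma 2 shows that $S$ has finitely many zeros.

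**Lemma 5.** *If $S\ge0$ and $S(t)=0$, then*
$$\partial_bS(t)=-\int_0^\infty S(te^{-x})\frac{e^{-bx}}{1-e^{-\beta x}}\,dx<0.$$

**Proof.** The integral formula for $\psi$ gives
$$\partial_bM(s)=M(s)\int_0^\infty\frac{e^{-\beta x}-e^{sx}}{1-e^{-\beta x}}e^{-bx}\,dx.$$
On a line $\Re s=\sigma<0$, the absolute value of the integrand has integral $O(1+|s|)$. We may therefore invert under the integral sign. $\square$

**Theorem 2.** *For finite $d$, the points at which $b_d$ is not analytic have no accumulation point in $]1,\infty[$. If $1<\beta<\beta_d$ and the critical $S$ has just one zero, at which $S''>0$, then $b_d$ is analytic at $\beta$.*

**Proof.** Fix a finite $\beta_0$ with $1<\beta_0\le\beta_d$, and let $t_1,\ldots,t_n$ be the zeros of the critical $S$. By Lemma 5, near the $j$th zero the inequality $S\ge0$ is equivalent to $b\le B_j(t,\beta)$, where $B_j$ is analytic (and possibly negative). For small closed intervals $I_j$ centred at $t_j$ and for $\beta$ near $\beta_0$, Lemma 2 gives
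$$b_d(\beta)=\max\Big\{0,\ \min_j\min_{t\in I_j}B_j(t,\beta)\Big\}. \tag{3.6}$$
The function $B_j(\cdot,\beta_0)$ has a strict minimum at $t_j$, so the inner minimum is attained at a stationary point near $t_j$.

Apply the Weierstrass preparation theorem and Puiseux's theorem to $\partial_tB_j$. On either side of $\beta_0$, these stationary points and their values are given by finitely many convergent Puiseux series in $|\beta-\beta_0|$. Two such series either coincide or do not meet near $\beta_0$. Hence $b_d$ is analytic in a punctured neighbourhood of $\beta_0$.

If $S''(t_j)>0$, then $\partial_t^2B_j>0$, and the $j$th inner minimum is analytic at $\beta_0$ itself. $\square$

## 4. The threshold for extreme values of $\beta$

In this section $d$ is finite and fixed.

**Theorem 3.** *As $\beta\downarrow1$,*
$$1-b_d(\beta)\sim4(d+2)\,\frac{\beta-1}{\log^2(\beta-1)}.$$
*Moreover, $b_d$ is analytic on some interval $]1,1+\varepsilon_0[$.*

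**Proof.** Let $\beta=1+\varepsilon$ and let $b=1-\alpha$ be critical, so that $\alpha\downarrow0$. The function
$$S_*(t)=S_d(t;1,1)=\frac2{\Gamma(\nu)}(\nu t)^{(\nu+1)/2}K_{\nu-1}(2\sqrt{\nu t})$$
is positive. Put $q(t)=t^{b+\beta}S_*(t)$ and $g(t)=t^{b+\beta}S(t)$. Move the line in (3.2) to $\Re s=5/2$ and compare the remaining integral with its value $S_*$ at $\beta=b=1$. For $t\ge1$ this gives
$$g(t)=c_0t^\beta-c_1+q(t)+O\big((\varepsilon+\alpha)t^{-1/4}\big), \tag{4.1}$$
where
$$c_0=\frac{m_d(b)}{\Gamma(1-b)}\sim\alpha,\qquad c_1=\frac{(1+\gamma)m_d(b+\beta)}{\Gamma(1-b-\beta)}=\Big(2+\frac2\nu+o(1)\Big)(\varepsilon-\alpha).$$
The error bound persists after applying $t\partial_t$ once or twice.

Let $t_*$ be any zero of $S$. By Lemma 2 and $S_*>0$, we have $t_*\to\infty$, and
$$c_0t_*^\beta+q(t_*)=c_1+o(\varepsilon+\alpha).$$
Both terms on the left are positive. It follows in turn that $\alpha=o(\varepsilon)$, $c_1\sim(2+2/\nu)\varepsilon$, $\alpha t_*\le(1+o(1))c_1$ and $q(t_*)=O(\varepsilon)$. The last estimate gives $t_*\ge(1-o(1))L$, where $L=\log^2\varepsilon/(4\nu)$.

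Conversely, for fixed $\lambda>1$ we have $q(\lambda L)=o(\varepsilon)$, so $g(\lambda L)\ge0$ implies $\alpha\lambda L\ge(1-o(1))c_1$. Thus $t_*\sim L$ and $\alpha\sim c_1/L$, which is the stated formula.

On $[L/2,2L]$, the asymptotics of $K_{\nu-1}$ give $q''\sim-\sqrt{\nu/t}\,q'$. At a stationary point of $g$ in this interval, (4.1) gives $-q'\sim\alpha\asymp\varepsilon/L$. Hence $q''\asymp\varepsilon L^{-3/2}$ and $g''\ge q''-O(\varepsilon L^{-9/4})>0$ there. So $g$ has at most one stationary point in the interval, and Theorem 2 applies. $\square$

For large $\beta$ we use the parameters
$$\delta=2\beta,\qquad\eta=2b+\frac{d-3}2,\qquad\omega=\frac{(d+3)\pi}4.$$
Let $X$ be a random variable with $\mathsf P(X>x)=(1+e^x)^{-1-\gamma}$ and density $p_\gamma$, and let $Y=e^{X/\delta}$. Put
$$H(x)=\sqrt{\frac\pi2}\int_0^xz^{\eta+1/2}J_\nu(z)\,dz,\qquad W(k)=\mathsf EH(kY),$$
and
$$C(\eta)=\sqrt\pi\,2^\eta\,\frac{\Gamma(\frac{d+3}4+\frac\eta2)}{\Gamma(\frac{d+1}4-\frac\eta2)},\qquad C_d=C(0). \tag{4.2}$$
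Thus $C_1=1$, $C_2=1.311\ldots$ and $C_3=\pi/2$.

**Lemma 6.** (i) *If $\beta>(d-1)/4$, then $S(k^2/(4\nu))$ is a positive constant times $k^{-2b}W(k)$.*

(ii) *For $\eta>-1$,*
$$H(x)=C(\eta)+x^\eta\,\Re\big[e^{i(x-\omega)}h(1/x,\eta)\big]. \tag{4.3}$$
*Here $h(\kappa,\eta)$ is smooth for $\kappa\ge0$ and $h(0,\eta)=1$. Each derivative of $h$ grows at most polynomially in $\kappa$, locally uniformly in $\eta$.*

**Proof.** (i) By Fubini's theorem,
$$k^{-2b}W(k)=\sqrt{\frac\pi2}\int_0^\infty(kr)^\nu J_\nu(kr)\frac{r^{2b-1}}{(1+r^\delta)^{1+\gamma}}\,dr.$$
Regard the integral as a function of $t=k^2/(4\nu)$. By (2.2), its Mellin transform is $2^{\nu-1}\Gamma(\nu)M(s)$ for $-\min(\nu,\beta)<\Re s<(1-d)/4$.

(ii) Up to an additive constant, $H(x)$ equals $-\Re\sqrt{\pi/2}\int_x^{x+i\infty}z^{\eta+1/2}H_\nu^{(1)}(z)\,dz$. By (2.3), this is the second term of (4.3), with
$$h(\kappa,\eta)=\int_0^\infty\!\!\int_0^\infty\frac{e^{-u-v}u^{\nu-1/2}}{\Gamma(\nu+\frac12)}(1+i\kappa v)^\eta\Big(1+\frac{i\kappa u}{2(1+i\kappa v)}\Big)^{\nu-1/2}du\,dv.$$
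Both complex bases have real part at least $1$, which gives the properties of $h$. The additive constant is analytic in $\eta$, and equals $C(\eta)$ for $-1<\eta<0$ by (2.2). $\square$

**Corollary 1.** *If $d\ge4$, then $\beta_d<\infty$. If $d\le3$, then $b_d(\beta)>(3-d)/4$ for all $\beta$, and $b_d(\beta)\to(3-d)/4$ as $\beta\to\infty$.*

**Proof.** If $\eta>0$ is fixed, (4.3) shows that $H(k)<0$ for some $k$. Since $W(k)\to H(k)$ as $\beta\to\infty$, the function $S$ takes negative values for large $\beta$. For $d\ge4$ this applies to $b=0$.

Now let $d\le3$ and $\eta=0$. For $d=1$ we have $H(x)=1-\cos x$. For $d=2,3$ we have $H>0$ by an argument of Makai [5]. Indeed, $y=\sqrt zJ_\nu(z)$ solves $y''+(1-(\nu^2-\frac14)z^{-2})y=0$, whose coefficient is strictly increasing. By Sturm comparison, each arch of $|y|$, reflected in its left endpoint, lies below the preceding arch. The areas of the arches therefore decrease strictly. In all three cases $W>0$ for $\beta\ge1$, and Lemma 2 gives the strict inequality. $\square$

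**Remark 1.** The formal limits of the Dagum model as $\beta\to\infty$ are $(1-\|\mathbf x\|^{2b})_+$ and, after dividing by $2b$ and letting $b\to0$, $\log^+(1/\|\mathbf x\|)$. The positivity at $\eta=0$ corresponds to Pólya's example for $d=1$, to Pasenchenko's result [6] for $d=2$, and to a lemma of Robert and Vargas [8] for $d=3$. The latter authors also show that $\log^+(1/\|\mathbf x\|)$ is not positive definite for $d\ge4$.

For the rest of this section, $d\le3$. Averaging (4.3) gives
$$W(k)=C(\eta)+k^\eta\,\Re\big[e^{i(k-\omega)}A(k/\delta,1/\delta,1/k,\eta)\big], \tag{4.4}$$
where, with $\gamma=\varepsilon(\eta+(3-d)/2)$,
$$A(\xi,\varepsilon,\kappa,\eta)=\int_{\mathbb R}\exp\Big(i\xi\frac{e^{\varepsilon x}-1}\varepsilon+\eta\varepsilon x\Big)h(\kappa e^{-\varepsilon x},\eta)\,p_\gamma(x)\,dx.$$
Since $p_\gamma(x)\le(1+\gamma)e^{-|x|}$, the function $A$ is $C^3$ on $\mathbb R\times[0,\varepsilon_0]\times[0,1]\times[0,\frac12]$ for small $\varepsilon_0$. On this set,
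$$A(\xi,0,0,\eta)=a(\xi):=\frac{\pi\xi}{\sinh\pi\xi},\qquad|A|\le\frac K{|\xi|}. \tag{4.5}$$
The first formula is the characteristic function of the logistic density $p_0$. The second follows from one integration by parts.

**Lemma 7.** *Let $\delta\to\infty$ along a sequence, with $b$ critical. Let $k$ be a zero of $W$ and put $\xi=k/\delta$.*

(i) *If $k$ has a finite limit, then $d=1$ and the limit is $2\pi n$ with $n\ge1$.*

(ii) *If $k\to\infty$, then $\xi\to0$, $\xi^\eta\to1$ and $\delta^\eta\to C_d$.*

**Proof.** By Corollary 1, $\eta\downarrow0$.

(i) Put $p=\eta+\nu+3/2$. The function $G(x)=x^{-p}H(x)$ is bounded and continuous in $(x,\eta)\in[0,\infty[\,\times[0,\frac12]$, and $G(0)>0$. From $\mathsf E[Y^pG(kY)]=0$, the limit of $k$ is a zero of $G$ at $\eta=0$. These zeros were found in the proof of Corollary 1.

(ii) Fix $\xi_0>0$ and choose $k'=\xi_0\delta+O(1)$ with $e^{i(k'-\omega)}=-1$. The inequality $W(k')\ge0$ gives $\limsup\delta^\eta\le C_d/a(\xi_0)$. Hence $\limsup\delta^\eta\le C_d$.

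At the zero $k$, we have $C(\eta)\le\delta^\eta\xi^\eta|A|$. By (4.5), $\xi$ is bounded, and each of its limit points satisfies $a\ge1$. So $\xi\to0$, and the same inequality gives the other two limits. $\square$

**Theorem 4.** *The function $b_1$ is analytic for large $\beta$, and*
$$b_1(\beta)-\frac12\sim\frac{\pi^4}{12\operatorname{Cin}(2\pi)\,\beta^2},\qquad\beta\to\infty.$$

**Proof.** Let $b$ be critical. Here $H(x)=x^\eta(1-\cos x)-\eta\int_0^xz^{\eta-1}(1-\cos z)\,dz$. Thus
$$k^{-\eta}W(k)=U(k)-\eta L(k),\qquad U(k)=\mathsf E[Y^\eta(1-\cos kY)],$$
where $L(2\pi)\to\operatorname{Cin}(2\pi)$. Since $\operatorname{Cin}(kY)\le\operatorname{Cin}(k)+2|\log Y|$, we also have
$$L(k)\le\mathsf E[Y^\eta\operatorname{Cin}(kY)]\le(1+o(1))\operatorname{Cin}(k)$$
uniformly for $k\ge1$. The logistic law is centred with variance $\pi^2/3$, so $W(2\pi)\ge0$ gives
$$\eta\delta^2\le\Big(\frac{\pi^2}6+o(1)\Big)\frac{(2\pi)^2}{\operatorname{Cin}(2\pi)}. \tag{4.6}$$

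Let $k$ be a zero of $W$. By Lemma 7, $\xi\to0$ and eventually $k\ge1$. Write $k=2\pi n+\xi c$ with $|\xi c|\le\pi$. Then $kY=2\pi n+\xi(c+\delta(e^{X/\delta}-1))$. Along a subsequence with $c\to c_0\in[-\infty,\infty]$, Fatou's lemma yields
$$\liminf\xi^{-2}U(k)\ge\frac12\int(c_0+x)^2p_0(x)\,dx\ge\frac{\pi^2}6.$$
Hence $\eta\delta^2\ge(\pi^2/6-o(1))k^2/\operatorname{Cin}(k)$. By (4.6), $k$ is bounded. Since $\operatorname{Cin}(2\pi n)\le n\operatorname{Cin}(2\pi)$, Lemma 7(i) now forces $k\to2\pi$, and (4.6) is an asymptotic equality. This is the stated formula.

Finally, $W''\to\cos$ uniformly near $2\pi$. So the zero is unique and non-degenerate, and Theorem 2 applies. $\square$

A *corner* of $b_d$ is a point where its one-sided derivatives exist and differ.

**Theorem 5.** *Let $d=2$ or $3$. As $\beta\to\infty$,*
$$b_d(\beta)=\frac{3-d}4+\frac{\log C_d}{2\log\beta-\log\log\beta+O(1)},$$
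*and the number of corners of $b_d$ in $]1,\beta]$ is asymptotic to*
$$\frac{\sqrt{3\log C_d}}{\pi^2}\,\frac\beta{\sqrt{\log\beta}}.$$

**Proof.** For critical $b$, Lemma 7 and $C_d>1$ give $\eta\sim\log C_d/\log\delta$. They also show that all zeros satisfy $\xi\to0$ and $\log\xi=o(\log\delta)$. We may therefore work in the region $\delta^{3/4}\le k\le\delta$. There we write $\log(A/a)=R+iQ$ and
$$W=C(\eta)(1+e^P\cos\Theta),\qquad\Theta=k-\omega+Q,$$
where
$$P=\eta\log k-\log C(\eta)+\log a(\xi)+R.$$

For the following estimates, regard $k,\delta,\eta$ as independent variables. The function $\log(A/a)$ is $C^3$ and vanishes at $\varepsilon=\kappa=0$. The operators
$$D=k\partial_k=\xi\partial_\xi-\kappa\partial_\kappa,\qquad\delta\partial_\delta=-\xi\partial_\xi-\varepsilon\partial_\varepsilon,\qquad\partial_\eta$$
preserve this vanishing. Hence $R$, $Q$ and their derivatives of order at most two under these operators are $O(1/k)$. With $\ell(\xi)=\pi\xi\coth\pi\xi-1\sim\pi^2\xi^2/3$, we get
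$$DP=\eta-\ell(\xi)+O(1/k),\qquad D^2P=-\xi\ell'(\xi)+O(1/k)<0. \tag{4.7}$$
The last inequality holds because $k\xi^2\ge\delta^{1/4}$.

*Location of the zeros.* Let $b$ be critical. Since $W\ge0$, we have $P\le0$ wherever $\cos\Theta=-1$, and such points occur at distances tending to $2\pi$. At a zero of $W$ we have $P\ge0$. So $P$ has a stationary point within bounded distance of each zero, and (4.7) gives
$$\xi\sim\sqrt{3\eta}/\pi. \tag{4.8}$$
At a zero, $W=W'=0$ means that
$$e^P\cos\Theta=-1,\qquad\tan\Theta=\tau:=\frac{P_k}{1+Q_k}=O(1/k).$$
In particular $P=O(k^{-2})$. By (4.8), this gives $\eta\log k=\log C_d+O(\eta)$, with $\log k=\log\beta-\frac12\log\log\beta+O(1)$. The first assertion follows.

Each zero also has the form $k=\omega+(2n+1)\pi+O(1/k)$ for an integer $n$, which we call its index. We have $W''=C(\eta)e^P(-\cos\Theta+O(1/k))>0$ within distance $1$ of $\omega+(2n+1)\pi$. So each index carries at most one zero, and that zero is non-degenerate. By (4.7), $P>0$ strictly between any two zeros, so $\cos\Theta\ne-1$ there. Thus there is either one zero, or there are two with consecutive indices.

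*Corners.* By the proof of Theorem 2, each zero defines a local analytic curve $\eta=\eta_n(\delta)$, and the critical $\eta$ is locally the minimum of these curves. At a zero, the derivative of $W$ in either parameter $\lambda=\delta,\eta$ is $-C(\eta)(P_\lambda-\tau Q_\lambda)$. Hence
$$-\delta\,\eta_n'(\delta)=\Sigma(k),\qquad\Sigma:=\frac{\delta P_\delta-\tau\delta Q_\delta}{P_\eta-\tau Q_\eta}.$$
The numerator is $\ell(\xi)+O(1/k)$, and its $D$-derivative is $\xi\ell'(\xi)+O(1/k)$. The denominator is $\log k+O(1)$, and its $D$-derivative is $1+O(1/k)$. So $\Sigma>0$ and $D\log\Sigma=2+o(1)$ in the range (4.8). The curve with the larger index is therefore strictly steeper.

It follows that a large $\beta$ with two zeros is an isolated corner, across which the index increases by one. At every other large $\beta$, the function $b_d$ is analytic and the index is locally constant. By Theorems 2 and 3, there are finitely many corners in any bounded interval. The number of corners up to $\beta$ is thus $k/(2\pi)+O(1)$, and (4.8) completes the proof. $\square$

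The leading term for $b_3$ can be turned into a condition valid for all $\beta$.

**Theorem 6.** *If $(4\beta+4)^{2\beta\gamma}\le\pi/2$, then $\rho(\beta,\gamma)\in\mathcal C_3$. The constant $\pi/2$ cannot be increased.*

**Proof.** Optimality follows from Theorem 5. For $\beta\le1$ the condition implies $b<1$, so let $\beta>1$ and $x_0=2\delta+4$. By Lemma 3 we may assume $x_0^\eta=\pi/2$, so that $\eta<1/4$. We have
$$H(x)=(1+\eta)\int_0^xz^{\eta-1}\sin z\,dz-x^\eta\sin x,\qquad C(\eta)=(1+\eta)\int_0^\infty z^{\eta-1}\sin z\,dz.$$
Rotating the path of integration shows that $|\int_x^\infty z^{-p}e^{iz}dz|\le x^{-p}$ for $p>0$.

We first prove that $H\ge0$ on $[0,x_0]$. On $[0,2\pi]$, the function $H$ increases and then decreases, and $H(2\pi)>0$. Next, an integration by parts gives
$$|H(x)-C(\eta)|\le x^\eta\Big(\sqrt{1+(1+\eta)^2x^{-2}}+(1-\eta^2)x^{-2}\Big)\le x^\eta(1+2x^{-2}).$$
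By (4.2), $(\log C)'\ge\log2+\frac12\psi(7/8)>\frac14$ on $[0,\frac14]$. Hence, for $2\pi\le x\le x_0$,
$$\log C(\eta)-\eta\log x\ge\log\frac\pi2\cdot\Big(1-\frac{\log x-1/4}{\log x_0}\Big)\ge\frac{\log(\pi/2)}{4\log x}>\frac2{x^2}.$$
This proves the claim.

Let $U$ be uniform on $]0,1[$ and put $H_1(x)=\mathsf EH(xU^{1/\delta})$. Then $H_1\ge0$ on $[0,x_0]$. Integration by parts gives
$$H_1(x)=(1+\eta)\int_0^xz^{\eta-1}\sin z\,dz-(1+\eta+\delta)x^{-\delta}\int_0^xz^{\eta+\delta-1}\sin z\,dz.$$
By the second mean value theorem, the last integral is at most $2x^{\eta+\delta-1}$. For $x\ge x_0$ we obtain
$$H_1(x)\ge C(\eta)-(2\delta+3+3\eta)x^{\eta-1}\ge C(\eta)-x_0^\eta\ge0.$$
Finally, $e^X$ has the law of $UG_2/G_{1+\gamma}$, where the factors are independent and $G_p$ is a standard gamma variable of shape $p$. So $W$ is a scale mixture of $H_1$, and $W\ge0$. $\square$

## 5. The threshold in high dimensions

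**Theorem 7.** *Let $1<\beta<2$, and let $u$ and $u_b$ denote $S_\infty$ and $\partial_bS_\infty$ at $b=b_\infty(\beta)$. Then*
$$\lim_{d\to\infty}d\,\big(b_d(\beta)-b_\infty(\beta)\big)=\Delta(\beta):=\min_{t>0,\ u(t)=0}\frac{t^2u''(t)}{-u_b(t)},$$
*and $0<\Delta(\beta)<\infty$.*

**Proof.** Since $\mathcal C_\infty=\bigcap\mathcal C_d$, we have $b_d\downarrow b_\infty$. Taylor's formula for $V^s$ gives
$$m_d(s)=1+s(s-1)/d+O\big((1+|s|)^3d^{-3/2}\big)$$
on vertical lines. Hence, locally uniformly in $t$,
$$S_d(t;\beta,b_d)=u+(b_d-b_\infty)(u_b+o(1))+d^{-1}(t^2u''+2tu'+o(1)).$$
At a zero of $u$, the left-hand side is non-negative, $u'=0$, and $u_b<0$ by Lemma 5. So the upper limit of $d(b_d-b_\infty)$ is at most $\Delta(\beta)$. By Lemma 2, the zeros of the left-hand side stay in a compact subset of $]0,\infty[$, and they accumulate only at zeros of $u$. Evaluating at them and using $u\ge0$ gives the matching lower bound.

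It remains to show that $u''>0$ at each zero $t_0$ of $u$. By (3.3), the Laplace transform of $u$ is $x^{-1-\beta}(1+x^{-\beta})^{-1-\gamma}$, so
$$u(t)=\sum_{n\ge0}(-1)^n\frac{(1+\gamma)_n}{n!}\frac{t^{\beta(n+1)}}{\Gamma(\beta(n+1)+1)}.$$
Put $v(t)=\Gamma(2-\beta)^{-1}\int_0^t(t-x)^{1-\beta}u(x)\,dx$. Termwise calculation gives $tv'''+tu'+bu=0$, and hence $v'''(t_0)=0$.

Suppose that $u''(t_0)=0$. For $t>t_0$, split the integral defining $v$ at $t_0$. The part over $[t_0,t]$ is $(t-t_0)^{5-\beta}$ times an analytic function, so its third derivative tends to $0$ as $t\downarrow t_0$. The other part has third derivative
$$-\frac{\beta(\beta^2-1)}{\Gamma(2-\beta)}\int_0^{t_0}(t-x)^{-2-\beta}u(x)\,dx,$$
which is negative and stays away from $0$. This contradicts $v'''(t_0)=0$. $\square$

To describe the part of the range with $\beta\ge2$, put
$$\Lambda=\int_0^1\frac{1-\cos2\pi y}{y(1-y^2)}\,dy.$$

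**Theorem 8.** *For every $c\ge0$,*
$$\lim_{d\to\infty}d\,b_d\Big(2+\frac cd\Big)=\frac{(4\pi^2-\pi\operatorname{Si}(2\pi)c)_+}\Lambda.$$
*Furthermore, $d(\beta_d-2)\to4\pi/\operatorname{Si}(2\pi)$.*

**Proof.** Let $\beta=2+c/d$ and $b=c'/d$ with fixed $c,c'\ge0$, and put $r_1=\pi\operatorname{Si}(2\pi)c+\Lambda c'$. It suffices to prove that, for large $d$, we have $S\ge0$ if $r_1<4\pi^2$, and $S(2\pi)<0$ if $r_1>4\pi^2$. In the first case we may assume $c>0$, by Lemma 3. Below, $d$ is large and no constant depends on $d$.

Let $f=S_d(\cdot\,;\beta,0)$. The Mellin transform of $(y^\beta-1)^{-\gamma}1_{y>1}$ is
$$\frac{\Gamma(1-\gamma)\Gamma(\gamma-s/\beta)}{\beta\,\Gamma(1-s/\beta)}.$$
Convolving this function with $tf'(t)$ and comparing with (3.1), we find
$$F(t):=\Gamma(1+\gamma)\Gamma(1-\gamma)t^bS(t)=\int_0^tf'(x)q^b\,dx,\qquad q=\frac x{(1-(x/t)^\beta)^{1/\beta}}. \tag{5.1}$$
We shall use the elementary bounds
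$$x\le q\le x(1-x/t)^{-1/2},\qquad|q^b-1|\le4b(q^{1/4}+q^{-1/4}). \tag{5.2}$$

In (3.4), write $\theta=\pi/2+\phi$, so that $\phi=\pi c/(2\beta d)$. Rotate the gamma integral defining $\mathcal M$ through an angle $\chi\in[0,\pi/2[$. For $|\vartheta-\chi|\le\pi/2$ and $j\le3$ this gives
$$|\mathcal M^{(j)}(te^{i\vartheta})|\le(\cos\chi)^{-\nu}\big|\mathcal M^{(j)}\big(t\cos\chi\cos(\vartheta-\chi)\big)\big|. \tag{5.3}$$
Taking $\chi=\phi$ shows that these derivatives are bounded by $K$ on $0\le\arg z\le\theta$. Also $\int(x+x^{-1})w(x)\,dx=O(1/d)$, so $|f'|\le K$.

*Small $t$, with $c>0$.* Let $N(z)=\mathcal M'(z)-\mathcal M'(0)-z\mathcal M''(0)$. By (3.4), and by (3.5) at $s=-1,-2$,
$$f'(t)=-\frac2\beta\Re\big[e^{i\theta}N(te^{i\theta})\big]-\int_0^\infty xN(tx)w(x)\,dx.$$
The first term is $O(t^2)$. For $y\ge0$, the function $-N(y)=\mathsf E[V^{-1}(e^{-y/V}-1+y/V)]$ is non-negative and convex. It vanishes at $0$, and $-N(1)\to1/e$. Thus $-N(y)\ge y/4$ for $y\ge1$.

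Since $w(x)\ge x^{-\beta-1}\sin(\pi\beta)/(4\pi)$ for $x\ge1$, the second term is at least
$$\frac{\sin\pi\beta}{16\pi(\beta-2)}\,t^{\beta-1}\ge\frac{t^{3/2}}{20}\qquad(t\le1).$$
So $f'>0$, and hence $F>0$, on an interval $]0,t_0]$ independent of $d$.

*Large $t$.* Let $t\ge1+8c$ and $\tau=\min(t,\sqrt\nu)$. Take $\chi=\tau/\nu$ in (5.3). Then $\chi\ge20\phi$, and
$$|\mathcal M^{(j)}(te^{i\theta})|\le e^{0.6\tau^2/\nu}\,|\mathcal M^{(j)}(0.9\,t\tau/\nu)|.$$
Since $\mathcal M'/\mathcal M\to-1$ uniformly on $[0,1]$, the case $j=0$ gives $|\mathcal M(te^{i\theta})|\le e^{-\tau^2/(5\nu)}$. By (3.4), $f(t)\ge\tau^2/(10\nu)$.

For $y>0$ we have $|\mathcal M'(y)|\le y^{-2}$, because $e^{-y/V}\le V^2/y^2$. The case $j=1$ and the bound $|f'|\le K$ therefore give $|f'(x)|\le K\min(1,\nu/x^2)$ for all $x>0$. Now (5.1) and (5.2) yield
$$|F(t)-f(t)|\le Kb\int_0^t\min(1,\nu/x^2)\big(x^{-1/4}+x^{1/4}(1-x/t)^{-1/8}\big)dx\le\frac{K\tau^{5/4}}\nu.$$
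Hence $F>0$ on $[T,\infty[$ for some $T$ independent of $d$.

*Compact intervals.* Locally uniformly in $t>0$,
$$\Re\mathcal M(te^{i\theta})=\mathsf E\cos(t/V)+\phi\,t\cos t+o(1/d).$$
Also $f'\to\sin$ uniformly on bounded sets, and $d\,w(x)\to cx/(1+x^2)^2$ in $L^1$. From (3.4), (5.1) and (5.2), we obtain, locally uniformly,
$$F(t)=\frac2\beta\mathsf E\big(1-\cos(t/V)\big)-\frac{r(t)}d+o(1/d), \tag{5.4}$$
with the continuous function
$$r(t)=\frac{ct}2\Big(\frac\pi2\cos t-\int_0^\infty\frac{e^{-tx}}{1+x^2}dx\Big)-c'\int_0^t\sin x\,\log\frac x{\sqrt{1-x^2/t^2}}\,dx.$$
At $t=2\pi n$, the first integral is $\pi/2-\operatorname{Si}(2\pi n)$. Integrating the second by parts gives
$$r(2\pi n)=c\pi n\operatorname{Si}(2\pi n)+c'\int_0^1\frac{1-\cos2\pi ny}{y(1-y^2)}\,dy\le n^2r_1,$$
with equality for $n=1$. Here we used $1-\cos ny\le n^2(1-\cos y)$ and
$$\operatorname{Si}(2\pi n)=\int_0^{2\pi n}\frac{1-\cos z}{z^2}\,dz\le n\operatorname{Si}(2\pi).$$

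The expectation in (5.4) tends to $1-\cos t$. We have $\operatorname{Var}(1/V)\sim\mathsf E(1/V-1)^2\sim2/d$ and $\mathsf E|1/V-1|^3=O(d^{-3/2})$. So the expectation is at least $1-|\mathsf Ee^{it/V}|=t^2/d+o(1/d)$, and it equals $4\pi^2/d+o(1/d)$ at $t=2\pi$.

If $r_1>4\pi^2$, it follows that $F(2\pi)<0$. If $r_1<4\pi^2$, then $r(t)<t^2$ near each point $2\pi n$, so $F>0$ on fixed neighbourhoods of those points in $[t_0,T]$. On the rest of $[t_0,T]$, the function $1-\cos t$ is bounded away from zero, so $F>0$ there as well. $\square$

## 6. The Dagum family and the class $\mathcal C_d$

We can now collect the results into the main theorem.

**Theorem 9.** *Let $d\ge1$ be an integer and $\beta,\gamma>0$. Then*
$$\rho(\beta,\gamma)(\|\mathbf x\|^2)\ \text{is positive definite on }\mathbb R^d\iff\beta\gamma\le b_d(\beta).$$
*The continuous function $b_d$ equals $1$ on $]0,1]$ and vanishes exactly for $\beta\ge\beta_d$. For $1<\beta<\beta_d$, it is the smallest $b\ge0$ for which (3.2) has a positive zero, and it is strictly decreasing in both $\beta$ and $d$. Furthermore:*

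(i) *$\beta_1=\beta_2=\beta_3=\infty>\beta_4>\beta_5>\cdots>2$, and*
$$\beta_d=2+\frac{4\pi}{\operatorname{Si}(2\pi)\,d}+o(1/d).$$

(ii) *As $\beta\downarrow1$, we have $1-b_d(\beta)\sim4(d+2)(\beta-1)/\log^2(\beta-1)$.*

(iii) *As $\beta\to\infty$,*
$$b_1(\beta)=\frac12+\frac{\pi^4+o(1)}{12\operatorname{Cin}(2\pi)\beta^2},\qquad b_d(\beta)=\frac{3-d}4+\frac{\log C_d}{2\log\beta-\log\log\beta+O(1)}\quad(d=2,3),$$
*where $C_2=\sqrt\pi\,\Gamma(5/4)/\Gamma(3/4)$ and $C_3=\pi/2$. For every $\beta>0$,*
$$b_3(\beta)\ge\frac{\log(\pi/2)}{2\log(4\beta+4)}.$$

(iv) *For $1<\beta<2$, we have $b_d(\beta)=b_\infty(\beta)+\Delta(\beta)/d+o(1/d)$ with $\Delta(\beta)>0$, where $\beta\gamma\le b_\infty(\beta)$ is the range of complete monotonicity. At $\beta=2$, we have $b_d(2)\sim4\pi^2/(\Lambda d)$.*

(v) *The function $b_d$ is analytic outside a finite set if and only if $d\ne2,3$. For $d=2,3$ it has infinitely many corners.*

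**Proof.** The equivalence and the description of $b_d$ are Theorem 1. Part (i) follows from Theorem 1, Corollary 1 and Theorem 8. Part (ii) is Theorem 3, part (iii) combines Theorems 4–6, and part (iv) combines Theorems 7 and 8.

For (v), Theorems 2 and 3 show that the points of non-analyticity can accumulate only at infinity. For $d\ge4$, the function $b_d$ vanishes for large $\beta$. For $d=1$ it is analytic for large $\beta$, by Theorem 4. The cases $d=2,3$ are covered by Theorem 5. $\square$

## 7. Comparisons between models and some conclusions

Of the restrictions in Theorem 9 of [1], the inequality $\beta\gamma\le1$ and its strictness for $\beta>1$ are already forced on the real line. The restriction $\beta\le2$ is forced in no finite dimension.

Unlike the Cauchy and Matérn classes, the Dagum class distinguishes every dimension from the next. If $1<\beta<\beta_d$, the interval $b_{d+1}(\beta)<\beta\gamma\le b_d(\beta)$ is non-empty, and its members are permissible on $\mathbb R^d$ but not on $\mathbb R^{d+1}$. The model is often written as $\rho(\beta,\gamma)(\|\mathbf x\|)$. In that form it is permissible on $\mathbb R^d$ if and only if $\beta\gamma\le2b_d(\beta/2)$.

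The threshold is characterized through the zeros of (3.2), and we do not give it in closed form. For $d=2,3$, Theorem 9(v) excludes a description by finitely many analytic formulas. For $d=1$ and $d\ge4$, we have not decided whether the graph of $b_d$ over $]1,\beta_d[$ is a single analytic arc.
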